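\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\Bor}{\mathbf{Bor}}
\newcommand{\Imag}{\mathbf{Im}}
\newcommand{\Linf}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\infs}{\operatorname*{inf^{\ast}}}
\newcommand{\sups}{\operatorname*{sup^{\ast}}}
\newcommand{\hh}{\mathfrak{h}}

\title[Borel functors and conceptual completeness]{Borel functors and strong conceptual completeness for infinitary continuous logic}
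\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Borel functorial constructions on separable metric structures are exactly the definable ones. Specifically, we
\begin{enumerate}
\item prove strong conceptual completeness for continuous $\Linf$: the equicontinuous Borel functors from the separable models of a theory to metric spaces are its imaginary sorts, and the Borel functors between groupoids of models are the interpretations,
\item prove that an interpretation inducing an abstract equivalence of groupoids of separable models is a bi-interpretation, and
\item deduce that a separable structure is determined up to bi-interpretation by its automorphism group, and that the Borel groupoid of separable models of a theory determines its non-separable models.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Makkai and Reyes \cite{MR} showed that an interpretation between first order theories which induces an equivalence of their categories of models is invertible once imaginaries are allowed. This is conceptual completeness. Makkai \cite{M} later proved strong conceptual completeness, in which no interpretation is given in advance: every functor on models which respects ultraproducts in a suitable way comes from an imaginary sort. For first order continuous logic, Albert and Hart \cite{AH} proved conceptual completeness. They showed that countable products, definable sets, canonical parameters and finite unions account for every conservative expansion. A strong form using ultraproducts is the subject of Albert's thesis \cite{A}.

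The question behind these theorems is whether every natural construction on a class of structures is definable. In analysis, first order logic is too narrow for this question. Many classes of interest are not closed under ultraproducts, and many invariants do not commute with them. The $K$-groups of a separable C$^*$-algebra, for instance, are countable, so they cannot commute with ultrapowers when they are infinite. What is usually known about an invariant is that it is defined on separable structures, respects isomorphisms, and is computed in a Borel way. This is the setting of functorial Borel complexity \cite{L}, and the matching logic is $\Linf$.

For countable discrete structures the question has been answered. Harrison-Trainor, Miller and Montalb\'an \cite{HMM} proved that Borel functors between the copies of two structures come from infinitary interpretations. Chen \cite{C1} extended this to arbitrary $\Linf$-theories. For metric structures, the following parts of the picture are available.
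\begin{itemize}
\item Invariant Borel real-valued functions are definable \cite{CL,BDNT}.
\item Separably categorical structures are determined by their automorphism groups \cite{BK}. Complete first order theories in countable languages are determined by certain topological groupoids \cite{BY}.
\item Every open Polish groupoid is Borel equivalent to a groupoid of metric models \cite{C2}. Topological realizations of Borel groupoid actions are studied in \cite{C3}.
\end{itemize}
To our knowledge, it has not been shown that Borel functors between classes of metric structures are definable.

We prove this for every theory $T$ of continuous $\Linf$. Write $\Mod(T)$ for the standard Borel groupoid of its separable models. Theorems \ref{thm:scc} and \ref{thm:interp} give equivalences
\begin{align*}
\{\text{imaginary sorts of }T\}&\simeq\{\text{Borel functors }\Mod(T)\to\Met\},\\
\{\text{interpretations of }T'\text{ in }T\}&\simeq\{\text{Borel functors }\Mod(T)\to\Mod(T')\}.
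\end{align*}
Functors to $\Met$ are required to be equicontinuous. The imaginary sorts are generated by the operations of \cite{AH}, with infinitary formulas and with countable unions in place of finite ones.

Three matters have to be dealt with. First, we need to recognize definable predicates on the original sort. Section \ref{sec:def} does this by Vaught's method \cite{V}. The result there is a form of the metric L\'opez-Escobar theorem of \cite{CL,BDNT}, and we include a proof.

Second, we need names for the points of $F(M)$, where $F$ is a Borel functor. In \cite{HMM}, a point is named by a finite piece of a generic enumeration of $M$ which decides it. We borrow the use of generic enumerations. For metric-valued functors, however, it can happen that no finite tuple determines any point of $F(M)$ (Example \ref{ex:seq}). We therefore let finite tuples name \emph{functions} on $F(M)$. We then recover $F(M)$, through its distance functions, as a definable subset of the completed space of names. This is done in Sections \ref{sec:imag} and \ref{sec:scc}.

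Third, an abstract equivalence does not come with a Borel inverse. We construct one in Section \ref{sec:cc}, which gives the infinitary version of the theorem of Albert and Hart (Theorem \ref{thm:cc}). Consequences for Polish groups, Polish groupoids and non-separable models are in Section \ref{sec:app}. We use \cite{K} for standard descriptive set theory.

\section{Infinitary Languages and Structures}

\subsection*{Formulas and Theories}

All metric spaces are non-empty and have diameter at most $1$. Finite products carry the maximum metric, and $M^0$ is a point. A \emph{modulus} is a continuous, concave, non-decreasing function $\Delta:[0,\infty)\to[0,1]$ with $\Delta(0)=0$ and $\Delta(1)=1$. A map $f$ \emph{respects} $\Delta$ if $d(f(a),f(b))\le\Delta(d(a,b))$ for all $a,b$. Moduli are subadditive, and every uniformly equicontinuous family of maps respects some modulus.

A \emph{language} $L$ is a countable set of relation symbols, each with an arity and a modulus. An \emph{$L$-structure} is a complete metric space $M$ together with, for each $k$-ary symbol, a function $M^k\to[0,1]$ respecting the modulus of that symbol.

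We use the infinitary logic of \cite{BI}. \emph{Formulas} are built from the relation symbols and $d$ by continuous connectives $[0,1]^n\to[0,1]$, the quantifiers $\inf$ and $\sup$, and countable infima and suprema. The last two operations are applied only to families which have their free variables in a fixed finite set and respect a common modulus in all structures. Thus every formula respects a modulus. A \emph{theory} is a countable set of sentences, and a \emph{model} is a structure in which they all have value $0$.

Using one sort and no function symbols loses nothing. A function $f$ can be replaced by the relation $d(f(\bar x),y)$. Countably many sorts can be placed at distance $1$ from each other and marked by predicates, with an infinitary axiom saying that they cover the structure.

\subsection*{The Groupoid of Separable Models}

A \emph{code} $p$ consists of a pseudo-metric on $\N$ bounded by $1$ and, for each relation symbol, a function on $\N^k$ respecting its modulus. The codes form a closed subset $X_L$ of a countable power of $[0,1]$. The completion of $p$ is a separable structure $M_p$, and we regard each $i\in\N$ as a point of $M_p$.

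We identify $a\in M_p$ with the sequence $a_i=d(a,i)$. The sequences which occur are those with $|a_i-a_j|\le d(i,j)\le a_i+a_j$ and $\inf_ia_i=0$. So the pairs $(p,a)$ form a standard Borel space, on which $d(a,b)=\inf_i(a_i+b_i)$ is Borel. The first $i$ with $a_i<2^{-t}$ is a Borel function of $a$, and converges to $a$ as $t\to\infty$. This gives a principle which we use without comment: a function which is continuous in $\bar a\in M_p^k$, and Borel in its other arguments for each fixed $\bar a\in\N^k$, is Borel. By induction, the value of a formula at $\bar a\in M_p^k$ is Borel in $(p,\bar a)$. In particular the set $X_T$ of codes of models of $T$ is Borel.

We identify an isomorphism $g:M_p\to M_q$ with $(p,q,(g(i))_{i\in\N})$. The isomorphisms then form a Borel set, and evaluation, composition and inversion are Borel. Let $\Mod(T)$ be the groupoid with set of objects $X_T$ and these isomorphisms as arrows.

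A functor between standard Borel groupoids is \emph{Borel} if it is Borel on objects and on arrows. A natural isomorphism is \emph{Borel} if its component is a Borel function of the object. A \emph{Borel equivalence} is a Borel functor which has a Borel inverse up to Borel natural isomorphisms.

For functors to metric spaces we allow a little more room, since the category $\Met$ of \cite{AH} has uniformly continuous maps as arrows.

\begin{definition}\label{def:bor}
A \emph{Borel functor} $F:\Mod(T)\to\Met$ consists of
\begin{enumerate}
\item a Borel assignment, to each $p\in X_T$, of a code for a complete metric space $F(p)$, and
\item a functorial assignment, to each isomorphism $g:M_p\to M_q$, of a map $F(g):F(p)\to F(q)$, such that $(g,z)\mapsto F(g)z$ is Borel and all the maps $F(g)$ respect one modulus.
\end{enumerate}
We call $F$ \emph{isometric} if every $F(g)$ is an isometry. A \emph{morphism} $F\to F'$ is a natural family of continuous maps $\eta_p:F(p)\to F'(p)$ such that $(p,z)\mapsto\eta_p(z)$ is Borel. The resulting category is $\Bor(T)$.
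\end{definition}

\subsection*{Generic Enumerations}

For a separable structure $M$, let $D(M)\subseteq M^\N$ be the set of dense sequences. It is a dense $G_\delta$ subset of the Polish space $M^\N$. Write $y|k$ for $(y_0,\dots,y_{k-1})$.

Pulling the structure of $M$ back along $y\in D(M)$ gives a code $p_y$ and an isomorphism $\iota_y:M_{p_y}\to M$ with $\iota_y(i)=y_i$. When $M=M_p$, both are Borel in $(p,y)$. For an isomorphism $g:M\to M'$ we have
\begin{equation}\label{eq:enum}
p_{gy}=p_y\qquad\text{and}\qquad\iota_{gy}=g\circ\iota_y .
\end{equation}

The next lemma is the Montgomery--Novikov theorem \cite[16.1]{K} for a space which varies with the parameter.

\begin{lemma}\label{lem:cat}
Let $W$ be a standard Borel space and $w\mapsto p(w)$ a Borel map to $X_L$. If $B$ is a Borel set of pairs $(w,y)$ with $y\in M_{p(w)}^\N$, then $\{w:B_w\text{ is non-meager}\}$ is Borel.
\end{lemma}

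\begin{proof}
A \emph{basic condition} is a finite conjunction of conditions $d(y_t,i)<r$, with $t,i\in\N$ and $r$ rational. There are countably many, and they define a base of each $M_p^\N$. The set of $p$ for which a given one is satisfiable is Borel, since witnesses can be taken in $\N$.

Consider the Borel sets $B$ such that $\{w:B_w\cap O\text{ is non-meager}\}$ is Borel for every basic $O$. They include each set defined by a Borel condition on $w$ and a basic condition on $y$, and these sets generate the Borel sets. They are closed under countable unions. They are also closed under complements. Indeed, by the Baire property, $O\setminus B_w$ is non-meager exactly when there is a basic $O'$ with $O\cap O'$ non-empty and $B_w\cap O\cap O'$ meager.
\end{proof}

For a bounded Borel function $U$ on $D(M)$, put
\[
\infs_y U(y)=\inf\{r:\{y:U(y)<r\}\text{ is non-meager}\}
\]
and $\sups_yU(y)=-\infs_y(-U(y))$. These operations are monotone, commute with adding constants, and ignore meager sets. Moreover $\infs U\le U\le\sups U$ on a comeager set. By Lemma \ref{lem:cat}, they preserve Borel dependence on parameters.

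\section{Definability}\label{sec:def}

For a Borel set $A\subseteq X_L$ and a separable structure $M$, let $A_M$ be the Borel set $\{y\in D(M):p_y\in A\}$. For $\bar a\in M^k$ and $r>0$, let
\[
N(\bar a,r)=\{y\in M^\N:d(\bar a,y|k)<r\}.
\]
These sets form a base of $M^\N$. In this section the infimum of the empty set, and so also the distance to the empty set, is $1$.

\begin{lemma}\label{lem:vaught}
For each Borel $A\subseteq X_L$ and each $k$ there is a formula $\varphi_{A,k}(\bar x)$, which is $1$-Lipschitz in every structure, such that in every separable $M$
\[
\varphi_{A,k}(\bar a)=\inf\{r\in(0,1]:A_M\cap N(\bar a,r)\text{ is non-meager}\}.
\]
\end{lemma}

\begin{proof}
For a formula $\psi(\bar v)$ in $l\ge k$ variables, let
\[
\psi^{(k)}(\bar x)=\inf_{m\in\N}\ \inf_{\bar v}\ \max\{d(\bar x,\bar v|k),\ 1-m\psi(\bar v)\}.
\]
For each $m$ the inner expression is $1$-Lipschitz in $\bar x$, so $\psi^{(k)}$ is a $1$-Lipschitz formula. Its value at $\bar a$ is $\inf\{d(\bar a,\bar b|k):\psi(\bar b)>0\}$.

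We argue by induction on $A$, for all $k$ at once. The sets
\[
A=\{p:\psi^{M_p}(0,\dots,l-1)>0\},
\]
with $\psi$ finitary and quantifier-free, form a base of $X_L$. For such a set we may assume $l\ge k$, and then $\psi^{(k)}$ works. For $A=\bigcup_nA_n$, take $\inf_n\varphi_{A_n,k}$.

For the complement $A^c$ we claim that $\inf_{l\ge k}(\varphi_{A,l})^{(k)}$ works. Suppose that $\varphi_{A,l}(\bar b)>0$ and $d(\bar a,\bar b|k)<r$. For small $s$, the set $N(\bar b,s)$ lies in $N(\bar a,r)$ and meets $A_M$ in a meager set. So $(A^c)_M$ is non-meager in $N(\bar a,r)$.

Conversely, suppose that $(A^c)_M$ is non-meager in $N(\bar a,r)$. It is then comeager in some $N(\bar b,s)\subseteq N(\bar a,r)$, where $\bar b$ has length $l\ge k$ and $s\le1$. This gives $\varphi_{A,l}(\bar b)\ge s>0$ and $d(\bar a,\bar b|k)<r$.
\end{proof}

\begin{theorem}\label{thm:le}
Let $\Phi_p:M_p^k\to[0,1]$ be given for $p\in X_T$. Suppose that $\Phi_p(\bar a)$ is Borel in $(p,\bar a)$ and invariant under isomorphisms, and that all the $\Phi_p$ respect one modulus $\Delta$. Then a single formula defines $\Phi_p$ in $M_p$ for all $p\in X_T$.
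\end{theorem}

\begin{proof}
For rational $r\in(0,1]$ let $A(r)=\{p\in X_T:\Phi_p(0,\dots,k-1)<r\}$. Let $p\in X_T$ and $M=M_p$. By invariance,
\[
A(r)_M=\{y\in D(M):\Phi_p(y|k)<r\}.
\]
This set is open in $D(M)$. So $\varphi_{A(r),k}(\bar a)$ is the distance from $\bar a$ to $\{\bar b:\Phi_p(\bar b)<r\}$. Consider
\[
\inf_r\ \min\{1,\ r+\Delta(\varphi_{A(r),k}(\bar x))\}.
\]
Each term respects $\Delta$, so this is a formula. Each term is at least $\Phi_p$, because $\Phi_p$ respects $\Delta$. If $r>\Phi_p(\bar a)$, the corresponding term has value $r$ at $\bar a$. So the formula defines $\Phi_p$.
\end{proof}

Taking $k=0$ and $T$ empty gives the following.

\begin{corollary}\label{cor:axiom}
Every isomorphism-invariant Borel subset of $X_L$ is $X_T$ for some theory $T$.
\end{corollary}

\section{The Category of Imaginary Sorts}\label{sec:imag}

\subsection*{Imaginary Sorts}

We define imaginaries in a normal form. Corollary \ref{cor:ops} will show that iterating the construction gives nothing new.

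\begin{definition}\label{def:imag}
An \emph{imaginary sort} $S$ of $T$ is given by a non-empty countable family of arities $(k_i)$ and by formulas $\rho_{ij}(\bar x,\bar x')$ and $\delta_i(\bar x)$, where $|\bar x|=k_i$ and $|\bar x'|=k_j$. The elements of $\coprod_iM^{k_i}$ are called \emph{names}. In every separable model $M$ of $T$ we require that
\begin{enumerate}
\item the $\rho_{ij}$ together define a pseudo-metric $\rho$ on the names;
\item the function $\delta$ defined by the $\delta_i$ is $1$-Lipschitz for $\rho$;
\item for every name $s$ and $\varepsilon>0$ there is a name $s'$ with $\delta(s')<\varepsilon$ and $\rho(s,s')<\delta(s)+\varepsilon$.
\end{enumerate}
We write $\widehat S(M)$ for the completion of the space of names, and $S(M)\subseteq\widehat S(M)$ for the zero set of $\delta$.
\end{definition}

Conditions (2) and (3) say exactly that $\delta$ is the distance to a non-empty closed subset of $\widehat S(M)$. The non-trivial direction follows by iterating (3), as in the next proof. The home sort is an imaginary sort, with $\rho=d$ and $\delta=0$.

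Since $\rho_{ii}$ is a formula which vanishes on the diagonal, the map $M^{k_i}\to\widehat S(M)$ respects a modulus depending only on $i$. So in $M_p$ the names with entries in $\N$, which we call \emph{$\N$-names}, are dense in $\widehat S(M_p)$.

\begin{lemma}\label{lem:borel}
Every imaginary sort $S$ defines an isometric Borel functor $p\mapsto S(M_p)$. A function with values in the spaces $S(M_p)$, where $p$ depends in a Borel way on the argument, is Borel if and only if its distance to each $\N$-name is Borel.
\end{lemma}

\begin{proof}
Fix an enumeration of the $\N$-names. Given an $\N$-name $s$ and $r\in\N$, put $s_0=s$, and let $s_{t+1}$ be the first $\N$-name with
\[
\delta(s_{t+1})<2^{-r-t}\quad\text{and}\quad\rho(s_t,s_{t+1})<\delta(s_t)+2^{-r-t}.
\]
This sequence depends on $p$ in a Borel way. It converges to a point of $S(M_p)$ within $\delta(s)+2^{2-r}$ of $s$. As $s$ and $r$ vary, these limits form a countable dense family in $S(M_p)$, which we use as the code.

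Distances to the points of this family are limits of distances to $\N$-names chosen in a Borel way. Conversely, for $z\in S(M_p)$ and a name $s$, we have $\rho(z,s)=\inf_{z'}(\rho(z,z')+\rho(z',s))$, where $z'$ ranges over the family. This proves the second assertion.

An isomorphism acts on names, preserving $\rho$ and $\delta$, and so induces an isometry between the values of $S$. This action is Borel by the second assertion, since formulas and the evaluation of isomorphisms are Borel.
\end{proof}

\begin{example}\label{ex:seq}
Let $T$ be the theory of an infinite discrete set. Let $S(M)$ be the space of injective sequences in $M$, with the metric $\sum_i2^{-i-1}d(u_i,v_i)$. This is an imaginary sort. A non-empty finite tuple names the sequence obtained by repeating its last entry, and $\delta$ is the distance from that sequence to $S(M)$.

No point of $S(M)$ is fixed by the pointwise stabilizer of a finite tuple. So however $S$ is presented, no name denotes a point of it. The passage from $\widehat S$ to a definable subset is therefore necessary.
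\end{example}

\subsection*{Definable Predicates and Maps}

Let $S_1,\dots,S_r$ be imaginary sorts. Suppose we have one formula for each $r$-tuple of components of their spaces of names. Suppose also that the resulting function on $r$-tuples of names respects a single modulus, with respect to the pseudo-metrics $\rho$, in all separable models. It then extends to the completions. Its restriction to $S_1\times\dots\times S_r$ is called a \emph{definable predicate}.

A \emph{definable map} $S\to S'$ is a family of continuous maps $S(M)\to S'(M)$ such that the distance to the graph is a definable predicate on $S\times S'$.

\begin{proposition}\label{prop:maps}\mbox{}
\begin{enumerate}
\item A family of functions $S_1(M_p)\times\dots\times S_r(M_p)\to[0,1]$ is a definable predicate if and only if it is Borel, is invariant, and respects one modulus.
\item The definable maps $S\to S'$ are exactly the morphisms $S\to S'$ in $\Bor(T)$.
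\end{enumerate}
\end{proposition}

\begin{proof}
(1) Definable predicates have the three properties. Conversely, suppose that $R$ has them, with modulus $\Delta$. Extend $R$ to the product of the completions by
\[
\widetilde R(\bar s)=\inf_{\bar z}\ \min\{1,\ R(\bar z)+\Delta(\rho(\bar s,\bar z))\},
\]
where $\bar z$ ranges over $\prod_jS_j(M_p)$. This extension respects $\Delta$ and is invariant. It is Borel, since the infimum can be taken over the points of the codes. Its restriction to any $r$-tuple of components of names satisfies the hypotheses of Theorem \ref{thm:le}, and so is a formula.

(2) Let $\eta$ be a morphism. By continuity, the distance from $(z,z')$ to its graph is $\inf_n\max\{\rho(z,n),\rho(z',\eta_p(n))\}$, where $n$ runs over the points of the code of $S(M_p)$. This function is Borel, invariant and $1$-Lipschitz, so it is definable by (1).

Conversely, the graph of a definable map is the zero set of a definable predicate. It is therefore invariant and Borel. So the map is natural, and it is Borel by \cite[14.12]{K}.
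\end{proof}

In particular, definable maps are closed under composition.

\begin{definition}
$\Imag(T)$ is the category of imaginary sorts of $T$ and definable maps.
\end{definition}

Lemma \ref{lem:borel} and Proposition \ref{prop:maps} give a full and faithful functor $\Imag(T)\to\Bor(T)$.

\section{Strong Conceptual Completeness}\label{sec:scc}

\subsection*{Functors to Metric Spaces}

\begin{theorem}[Strong Conceptual Completeness]\label{thm:scc}
For every theory $T$, the functor $\Imag(T)\to\Bor(T)$ is an equivalence of categories. If $F\in\Bor(T)$ is isometric, then it is isomorphic to an imaginary sort by a family of isometries.
\end{theorem}

\begin{proof}
It remains to represent a given $F\in\Bor(T)$. We first make $F$ isometric. We then attach a function on $F(p)$ to each finite tuple from $M_p$, and show that these functions approximate the distance function of every point.

\smallskip\noindent\emph{Step 1: an invariant metric.}
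Let $\Delta$ be a modulus respected by all the $F(g)$. For $z,z'\in F(p)$ put
\[
d'(z,z')=\sups_{y\in D(M_p)}d\bigl(F(\iota_y^{-1})z,\ F(\iota_y^{-1})z'\bigr).
\]
This is a pseudo-metric, and it is Borel in $(p,z,z')$ by Lemma \ref{lem:cat}. An isomorphism $g:M_p\to M_q$ induces a homeomorphism $D(M_p)\to D(M_q)$, and $F(\iota_{gy}^{-1})F(g)=F(\iota_y^{-1})$ by \eqref{eq:enum}. So $F(g)$ preserves $d'$.

Both $F(\iota_y)$ and its inverse respect $\Delta$, so $d'\le\Delta(d)$ and $d\le\Delta(d')$. Hence $d'$ is a complete metric with the same topology as $d$. Replacing $d$ by $d'$ gives an isometric functor isomorphic to $F$ in $\Bor(T)$. From now on we assume that $F$ is isometric.

\smallskip\noindent\emph{Step 2: names.}
For $y\in D(M_p)$ and $n\in\N$, take the $n$-th point of the code of $F(p_y)$ and carry it to $F(p)$:
\[
x_n(y)=F(\iota_y)(n)\in F(p).
\]
This is Borel in $(p,y)$. For each $y$, the points $x_n(y)$ are dense in $F(p)$. By \eqref{eq:enum}, we have $x_n(gy)=F(g)x_n(y)$ for every isomorphism $g$.

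A \emph{name} will be a triple $s=(n,k,\bar a)$ with $n\in\N$, $k\ge1$ and $\bar a\in M_p^k$. To it we attach the function $h_s:F(p)\to[0,1]$ given by
\[
h_s(z)=\infs_{y\in D(M_p)}\ \min\{1,\ d(z,x_n(y))+k\,d(\bar a,y|k)\}.
\]
It has the following properties.
\begin{enumerate}
\item[(a)] $h_s(z)$ is $1$-Lipschitz in $z$ and $k$-Lipschitz in $\bar a$.
\item[(b)] $h_s(z)$ is Borel in $(p,\bar a,z)$, by Lemma \ref{lem:cat}.
\item[(c)] $h_{gs}(F(g)z)=h_s(z)$ for every isomorphism $g$, where $gs=(n,k,g\bar a)$.
\end{enumerate}

Let $\|\cdot\|$ be the supremum norm on bounded functions on $F(p)$. For $z_0\in F(p)$, let $e(z_0)$ be the function $d(z_0,\cdot)$. The map $e$ is an isometric embedding. Its image is closed, because $F(p)$ is complete.

\smallskip\noindent\emph{Step 3: every $e(z_0)$ is a uniform limit of functions $h_s$.}
Fix $p$, a point $z_0\in F(p)$, and $0<\varepsilon<1$. Each $x_n$ is a Borel map from $D(M_p)$ to a separable metric space. So there is a comeager set $C\subseteq D(M_p)$ on which all the $x_n$ have continuous restrictions \cite[8.38]{K}.

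Pick $y^0\in C$, and then $n$ with $d(x_n(y^0),z_0)<\varepsilon$. By continuity there is $k\ge1$ such that, with $\bar a=y^0|k$,
\begin{equation}\label{eq:close}
y\in C\ \text{ and }\ d(\bar a,y|k)<1/k\quad\Longrightarrow\quad d(x_n(y),z_0)<\varepsilon .
\end{equation}
Let $s=(n,k,\bar a)$ and $z\in F(p)$.

For each $y\in C$, either $k\,d(\bar a,y|k)\ge1$, or $d(z,x_n(y))\ge d(z,z_0)-\varepsilon$ by \eqref{eq:close}. Since $d(z,z_0)\le1$ and $C$ is comeager, it follows that $h_s(z)\ge d(z,z_0)-\varepsilon$.

On the other hand, the set of $y\in C$ with $d(\bar a,y|k)<\varepsilon/k$ is non-meager. On this set, \eqref{eq:close} gives
\[
d(z,x_n(y))+k\,d(\bar a,y|k)\le d(z,z_0)+2\varepsilon .
\]
So $h_s(z)\le d(z,z_0)+2\varepsilon$. As $z$ was arbitrary, $\|h_s-e(z_0)\|\le2\varepsilon$.

\smallskip\noindent\emph{Step 4: the imaginary sort.}
For names $s,s'$ put
\[
\rho(s,s')=\|h_s-h_{s'}\|\qquad\text{and}\qquad\delta(s)=\inf_{z_0\in F(p)}\|h_s-e(z_0)\|.
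\]
By continuity, the suprema and the infimum here can be taken over the countably many points of the code of $F(p)$. So $\rho$ and $\delta$ are Borel by (b), and they are invariant by (c). By (a), once the indices $(n,k)$ of the names are fixed, they are Lipschitz in the tuples from $M_p$, with constants independent of $p$. By Theorem \ref{thm:le}, they are given on each component by formulas.

The map $s\mapsto h_s$ identifies the completion of the space of names with the uniform closure of the functions $h_s$. By Step 3, this closure contains the non-empty closed set $e(F(p))$. By definition, $\delta$ is the distance to that set. So these formulas define an imaginary sort $S$, and $e$ is an isometry from $F(p)$ onto $S(M_p)$.

This isometry is natural in $p$ by (c). The distance from $e(z_0)$ to an $\N$-name $s$ is $\|h_s-e(z_0)\|$, which is Borel in $(p,z_0)$. So $e$ is Borel by Lemma \ref{lem:borel}. Its inverse has a Borel graph, and so is Borel too.
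\end{proof}

\begin{corollary}\label{cor:ops}
Up to definable isomorphism, the imaginary sorts of $T$ form the smallest collection which contains the home sort and is closed under
\begin{enumerate}
\item countable products,
\item non-empty closed subsets whose distance function is a definable predicate,
\item completed quotients by definable pseudo-metrics, and
\item countable disjoint unions.
\end{enumerate}
\end{corollary}

\begin{proof}
Each operation takes isometric Borel functors to isometric Borel functors. For (1), use the metric $\sum_i2^{-i-1}d_i$, and code the product by the sequences of code points which are eventually the zeroth point. For (2), argue as in Lemma \ref{lem:borel}. For (3), keep the same code points. For (4), put the summands at distance $1$ and merge their codes. By Theorem \ref{thm:scc}, the imaginary sorts are closed under all four operations.

Conversely, given $S$, use (1) and (3) to form each $M^{k_i}$ with the metric $\max\{d,\rho_{ii}\}$. Take the union of these by (4). On this union $\rho$ is $1$-Lipschitz in each variable. Then (3) gives $\widehat S$, and (2) gives $S$.
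\end{proof}

\begin{remark}
We make two comments on the scope of the theorem.
\begin{enumerate}
\item Suppose every $F(p)$ has the $\{0,1\}$-valued metric. On the names with $\delta<1/4$, the relation $\rho<1/2$ is an equivalence relation, and its classes are the points of $F(p)$. So a countable functorial invariant of metric structures is always the quotient of an open definable set of tuples by an open definable equivalence relation. When the models are discrete too, this is the representation theorem of \cite{C1}.
\item The Borel hypothesis cannot be dropped. An automorphism group acts continuously on every imaginary sort. Take a compact structure whose automorphism group is the circle. A discontinuous endomorphism of the circle gives an isometric functor on the copies of this structure which is not isomorphic to any imaginary sort.
\end{enumerate}
\end{remark}

\subsection*{Interpretations}

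\begin{definition}
Let $T'$ be a theory in a language $L'$. An \emph{interpretation} $I$ of $T'$ in $T$ consists of an imaginary sort $S$ of $T$ and a definable predicate on a power of $S$ for each symbol of $L'$. We require that, for every separable $M\models T$, these make $S(M)$ a model $I(M)$ of $T'$. A \emph{definable isomorphism} $I\to J$ is a definable map which is an isomorphism $I(M)\to J(M)$ for every such $M$.
\end{definition}

By Lemma \ref{lem:borel}, an interpretation gives a Borel functor $I^*:\Mod(T)\to\Mod(T')$.

\begin{theorem}\label{thm:interp}
The assignment $I\mapsto I^*$ is an equivalence from the groupoid of interpretations of $T'$ in $T$ and definable isomorphisms to the groupoid of Borel functors $\Mod(T)\to\Mod(T')$ and Borel natural isomorphisms.
\end{theorem}

\begin{proof}
The assignment is full and faithful by Proposition \ref{prop:maps}(2). Let $F:\Mod(T)\to\Mod(T')$ be Borel. Its underlying functor to metric spaces is isometric. By Theorem \ref{thm:scc}, there is a Borel natural isometry from it onto an imaginary sort $S$.

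Transport each relation of $L'$ along this isometry. The result is Borel and invariant, and it respects the modulus of the symbol. So it is a definable predicate by Proposition \ref{prop:maps}(1). These predicates form an interpretation $I$ with $I^*\cong F$.
\end{proof}

It follows that a composite of interpretations is an interpretation, unique up to definable isomorphism. A \emph{bi-interpretation} is a pair of interpretations in opposite directions whose two composites are definably isomorphic to the identities.

\begin{corollary}\label{cor:biint}
Two theories are bi-interpretable if and only if their groupoids of separable models are Borel equivalent. An interpretation $I$ is part of a bi-interpretation if and only if $I^*$ is a Borel equivalence.
\end{corollary}

\section{Conceptual Completeness}\label{sec:cc}

We now remove the assumption that the inverse functor is Borel. The following selection principle is due to Kechris (see \cite[\S5.4]{G}). We recall its short proof.

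\begin{lemma}\label{lem:select}
Let $\pi:Z\to X$ be a Borel map between standard Borel spaces. Suppose that for each $z\in Z$ we have a proper $\sigma$-ideal $\mathcal I_z$ on $Z$ such that
\begin{enumerate}
\item $\mathcal I_z$ contains the complement of the fibre $\pi^{-1}(\pi(z))$,
\item $\mathcal I_z$ depends only on $\pi(z)$, and
\item $\{z:B\in\mathcal I_z\}$ is Borel for every Borel $B\subseteq Z$.
\end{enumerate}
Then $\pi(Z)$ is Borel and $\pi$ has a Borel section over it.
\end{lemma}

\begin{proof}
Give $Z$ a complete separable metric which generates its Borel sets and makes $\pi$ continuous. Choose successively finer countable Borel partitions of $Z$, the $m$-th having cells of diameter at most $2^{-m}$, and enumerate each one. Put $B_{-1}(z)=Z$. Let $B_m(z)$ be the first cell of the $m$-th partition which is contained in $B_{m-1}(z)$ and is not in $\mathcal I_z$.

These choices are Borel in $z$ and depend only on $\pi(z)$. Each $B_m(z)$ meets the fibre of $z$, which is closed. So the closures of the $B_m(z)$ shrink to a point $c(z)$ of that fibre. The map $c$ is Borel and constant on fibres. Hence $\{z:c(z)=z\}$ is a Borel set which meets each non-empty fibre exactly once. Apply the Lusin--Souslin theorem \cite[15.2]{K} to the restriction of $\pi$ to this set.
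\end{proof}

\begin{proposition}\label{prop:inverse}
Let $\mathcal G$ be either $\Mod(T')$ for a theory $T'$, or the action groupoid of a Borel action of a Polish group $H$ on a standard Borel space. Let $F$ be a full Borel functor from $\mathcal G$ to the groupoid of separable $L$-structures. Then the essential image of $F$ is $X_T$ for some theory $T$. If $F$ is also faithful, then $F:\mathcal G\to\Mod(T)$ is a Borel equivalence.
\end{proposition}

\begin{proof}
For each object $m$ of $\mathcal G$ we have a Polish space $\Omega_m$ parametrizing arrows $\iota_y:m_y\to m$. In the first case, $\Omega_m=D(M_m)$, with $\iota_y$ as before. In the second, $\Omega_m=H$, and $\iota_y$ is the arrow $y^{-1}m\to m$ given by $y$. In both cases an arrow $u:m'\to m$ induces a homeomorphism $y\mapsto uy$ from $\Omega_{m'}$ to $\Omega_m$, and $\iota_{uy}=u\circ\iota_y$.

Let $Z$ be the standard Borel space of triples $z=(m,h,q)$ in which $q\in X_L$ and $h:M_{F(m)}\to M_q$ is an isomorphism. Let $\pi(z)=q$. For $y\in\Omega_m$ put $z\cdot y=(m_y,\ h\circ F(\iota_y),\ q)$, and define
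\[
\mathcal I_z=\{B\subseteq Z:\{y\in\Omega_m:z\cdot y\in B\}\text{ is meager}\}.
\]
This is a proper $\sigma$-ideal satisfying condition (1) of Lemma \ref{lem:select}. Condition (3) holds by Lemma \ref{lem:cat} in the first case and by \cite[16.1]{K} in the second.

For condition (2), let $z'=(m',h',q)$. By fullness there is $u:m'\to m$ with $h\circ F(u)=h'$. Then $z'\cdot y=z\cdot uy$ for all $y$, so $\mathcal I_{z'}=\mathcal I_z$.

By Lemma \ref{lem:select}, the essential image $\pi(Z)$ is Borel. It is invariant, so it equals some $X_T$ by Corollary \ref{cor:axiom}. The lemma also gives a Borel section $q\mapsto(G(q),h_q,q)$.

Now suppose that $F$ is faithful. For $v:M_q\to M_{q'}$, let $G(v)$ be the unique arrow $G(q)\to G(q')$ with
\[
h_{q'}\circ F(G(v))=v\circ h_q .
\]
Then $G$ is a functor. It is Borel because its graph is Borel, and $(h_q)$ is a Borel natural isomorphism $FG\cong\mathrm{id}$. For each $m$ there is a unique arrow $GF(m)\to m$ which $F$ sends to $h_{F(m)}$. These arrows form a natural isomorphism $GF\cong\mathrm{id}$, which again has a Borel graph.
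\end{proof}

\begin{theorem}[Conceptual Completeness]\label{thm:cc}
Let $I$ be an interpretation of $T$ in $T'$, and suppose that $I^*:\Mod(T')\to\Mod(T)$ is full and faithful. Then there is a theory $T_0\supseteq T$, in the language of $T$, such that $I$ is part of a bi-interpretation between $T_0$ and $T'$. If $I^*$ is an equivalence of abstract groupoids, we may take $T_0=T$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:inverse}, $I^*$ is a Borel equivalence onto its essential image, which is axiomatized by some $T_0\supseteq T$. Apply Corollary \ref{cor:biint}.
\end{proof}

In particular, suppose that $T'$ expands $T$ by countably many sorts and relations. Suppose also that every separable model of $T$ has an expansion to a separable model of $T'$, and that every isomorphism between reducts of such models lifts uniquely. Then the new sorts are imaginary sorts of $T$, and the new relations are definable predicates. This is the infinitary counterpart of the maximality of $T^{\mathrm{eq}}$ proved in \cite{AH}. Its hypothesis mentions only separable models and isomorphisms.

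\section{Polish Groupoids and Non-separable Models}\label{sec:app}

\subsection*{Polish Groups and Groupoids}

Let $M$ be a separable structure, and give $\Aut(M)$ the topology of pointwise convergence. Regard this Polish group as the action groupoid of its action on a point. Choosing a code for $M$ gives a full and faithful Borel functor from it to the separable $L$-structures. By Proposition \ref{prop:inverse}, the copies of $M$ are the separable models of a theory $T_M$ (a Scott sentence, as in \cite{BDNT}), and $\Mod(T_M)$ is Borel equivalent to $\Aut(M)$. Interpretations between separable structures are understood as interpretations between these theories.

\begin{theorem}\label{thm:groups}
Let $M$ and $N$ be separable metric structures. The interpretations of $N$ in $M$, up to definable isomorphism, correspond to the continuous homomorphisms $\Aut(M)\to\Aut(N)$, up to conjugation in $\Aut(N)$. The two structures are bi-interpretable if and only if their automorphism groups are isomorphic as topological groups.
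\end{theorem}

\begin{proof}
A Borel functor between the two groups is a Borel homomorphism, and so is continuous \cite[9.10]{K}. A natural isomorphism between two such functors is a conjugation. Apply Theorem \ref{thm:interp} and Corollary \ref{cor:biint}.
\end{proof}

This is proved in \cite{HMM} for discrete structures. For separably categorical structures and first order interpretations, the second assertion is proved in \cite{BK}.

An \emph{open Polish groupoid} is a topological groupoid whose space of arrows is Polish and whose source map is open. Chen \cite{C2} proves that each one is Borel equivalent to the action groupoid of $\operatorname{Iso}(\mathbb U)$ on the set of models of a sentence of continuous $\Linf$ whose underlying space is the Urysohn sphere $\mathbb U$. Our results turn this representation into a duality.

\begin{corollary}
Every open Polish groupoid $\mathcal G$ is Borel equivalent to $\Mod(T_{\mathcal G})$ for a theory $T_{\mathcal G}$, which is unique up to bi-interpretation. The groupoid of Borel functors $\mathcal G\to\mathcal H$ and Borel natural isomorphisms is equivalent to the groupoid of interpretations of $T_{\mathcal H}$ in $T_{\mathcal G}$.
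\end{corollary}

\begin{proof}
Fix a dense sequence in $\mathbb U$. It defines a full and faithful Borel functor from Chen's action groupoid to coded structures. Proposition \ref{prop:inverse} then gives $T_{\mathcal G}$. The other assertions follow from Corollary \ref{cor:biint} and Theorem \ref{thm:interp}.
\end{proof}

\subsection*{Non-separable Models}

A Borel functor acts only on codes. The formulas which we have extracted from it can be evaluated in any model.

\begin{theorem}\label{thm:large}
Every Borel functor $\Mod(T)\to\Mod(T')$ extends, up to isomorphism, to a functor between the groupoids of all models. If $\Mod(T)$ and $\Mod(T')$ are Borel equivalent, then for every uncountable cardinal $\kappa$, the groupoids of models of $T$ and of $T'$ of density character $\kappa$ are equivalent.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:interp}, we may assume that the functor comes from an interpretation $I$, with underlying sort $S$. Let $M$ be any model of $T$. Take a countable elementary submodel $\hh$ of a large $H(\theta)$ containing $M$ and all the formulas and moduli under discussion. For a metric space or structure $Y\in\hh$, let $Y^\hh$ be the closure of $Y\cap\hh$. By induction on formulas, if $Y$ is a structure, then $Y^\hh$ is elementary in $Y$ for all formulas in $\hh$. In particular $M^\hh$ is a separable model of $T$.

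Suppose that a condition of Definition \ref{def:imag} failed in $M$, or that one of the predicates of $I$ failed to respect its modulus on names. The failure would be witnessed by names in $\hh$ and a rational $\varepsilon$, and so would occur in $M^\hh$. This is impossible, so $S(M)$ and its predicates are defined.

Each point of $S(M)\cap\hh$ is a limit of names in $\hh$. For each name $s\in\hh$ and $\varepsilon>0$, there is a point of $S(M)\cap\hh$ within $\delta(s)+\varepsilon$ of $s$. Therefore $I(M)^\hh=I(M^\hh)$. The latter is a model of $T'$, and it follows that $I(M)$ is one too. The construction of $I(M)$ is functorial in isomorphisms. This proves the first assertion.

Now let $I,J$ be a bi-interpretation, and let $\eta:M\to J(I(M))$ be the natural isomorphism for separable $M$. Write $\rho$ and $\delta$ for the data of $J$. For $a\in M$ and a $J$-name $t$ with entries in $I(M)$, put $E(a,t)=\rho(\eta(a),t)$. By Proposition \ref{prop:maps}(1), $E$ is a definable predicate of $T$ on each component of names. It can therefore be evaluated in every model of $T$.

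A function $E$ arises in this way from an isomorphism $M\to J(I(M))$ if and only if the following hold for all choices of the arguments:
\begin{enumerate}
\item $|E(a,t)-E(a,t')|\le\rho(t,t')\le E(a,t)+E(a,t')$, and $\inf_tE(a,t)=0$;
\item $|R(\bar a)-R^J(\bar t)|\le\Delta_R(\max_iE(a_i,t_i))$, where $R$ is $d$ or a relation symbol, $R^J$ is its interpretation on names, and $\Delta_R$ is a modulus for $R^J$;
\item $\delta(t)=\inf_aE(a,t)$.
\end{enumerate}
Indeed, (1) says that $E(a,\cdot)$ is the distance to a point of the completion. Then (2) says that the resulting map is an embedding, and (3) identifies its image.

These conditions hold in $M^\hh$. By elementarity and the equality $I(M)^\hh=I(M^\hh)$, they hold in $M$. The resulting isomorphism $M\to J(I(M))$ is given by formulas, and so is natural. The same argument applies to the other composite.

Finally, the density character of $I(M)$ is at most that of $M$ plus $\aleph_0$, and likewise for $J$. So the equivalence preserves uncountable density characters.
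\end{proof}

For example, the number of models of the Scott sentence $T_M$ in each uncountable density character depends only on the topological group $\Aut(M)$.

\end{document}
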